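\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abd}{\textsc{Abdual}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lit}{\mathit{Lit}}
\newcommand{\query}{\mathit{query}}
\newcommand{\nt}{\mathit{not}\,}
\newcommand{\mif}{\leftarrow}
\newcommand{\lfp}{\operatorname{lfp}}
\newcommand{\gfp}{\operatorname{gfp}}
\newcommand{\node}[4]{\langle #1,#2\rangle \mif #3\,|\,#4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\title{A Short Correctness Proof for Well-Founded Abduction\\
via Tabled Dual Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \abd{} method of Alferes, Pereira and Swift answers abductive queries
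under the well-founded semantics with explicit negation by tabling a dual
program. Its main theorem says that every evaluation has a final forest,
that the answers found are abductive solutions, and that every minimal
solution is found. We give a short, self-contained proof, in which the
well-founded model is treated as the least set with three closure
properties. The first two assertions are proved for the published
operations. The third is false for those operations: three side conditions
each cause solutions to be lost. With these conditions corrected, we prove
it for all countable ground frameworks and all orders of evaluation. The
same argument shows that the uncorrected operations are complete on finite
frameworks under a suitable schedule.
\end{abstract}

\section{Introduction}

Abduction in logic programming looks for assumptions under which a query
holds and the integrity constraints are respected. \abd{} \cite{APS99,APS04}
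finds such assumptions by extending SLG resolution \cite{CW96,Sw99} in two
ways. Rules for default literals are added to the program, and each tabled
answer carries the assumptions on which it rests.

The central result about the method is its soundness and completeness
\cite[Theorem~3.2]{APS04}. The published proof goes through an equivalence
theorem for dual programs and four lemmas. Two of the lemmas are sketches,
which appeal to the transfinite inductions for SLG and to a double induction
on the construction of the well-founded model. Our proof needs neither. It
follows one branch of one tree, and then uses the minimality of the model.

This paper contributes the following.
\begin{itemize}
\item We prove existence of a final forest and soundness for the published
operations, with no restriction on the framework or on the evaluation.
\item We show that completeness, \emph{as published}, is false. It fails for
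some evaluations of a one-rule program, and for all evaluations of an
infinite program without abducibles.
\item We make three local corrections, none of which can be omitted, and
prove the whole theorem in its stated generality. Programs may be infinite
or paraconsistent, and operations may be applied in any order.
\item We show that on finite frameworks a schedule can take the place of the
corrections.
\end{itemize}

\section{Preliminaries}

\subsection{Terminology}

An \emph{objective literal} is an atom or its explicit negation; $-O$ is the
explicit conjugate of $O$. A \emph{literal} is either \emph{positive}, $O$,
or \emph{negative}, $\nt O$. We write $\bar L$ for the default conjugate of
$L$, so that $O$ and $\nt O$ are conjugates of each other. A \emph{program}
is a countable set of ground rules with objective heads and finite bodies.
An \emph{interpretation} is any set of literals, possibly inconsistent. The
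constant $\mathbf u$ is undefined: no interpretation contains $\mathbf u$ or
$\nt\mathbf u$.

The only outside result we use is the Knaster--Tarski theorem \cite{Ta55}.
If $f$ is a monotone map on a power set, then $\lfp f$ is the least $X$ with
$f(X)\subseteq X$, and $\gfp f$ is the greatest $X$ with $X\subseteq f(X)$.

\subsection{The Well-Founded Semantics with Explicit Negation}

\begin{definition}[Well-Founded Model]
For a program $R$ and an interpretation $J$, define two operators on sets of
objective literals:
\begin{align*}
T_J(X)&=\{O : \text{some rule for $O$ has its body in } J\cup X\},\\
F_J(Y)&=\{O : -O\in J, \text{ or every rule for $O$ has a body literal $L$}\\
&\hspace{4.5em}\text{with } \bar L\in J \text{ or } L\in Y\}.
\end{align*}
Put $\omega(J)=\lfp T_J\cup\{\nt O: O\in\gfp F_J\}$. This operator is
monotone, and $\mathit{WFS}(R)=\lfp\omega$.
\end{definition}

Since $M=\mathit{WFS}(R)$ is a fixed point, a positive literal is in $M$
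exactly when one of its rules has its body in $M$.

\subsection{Abductive Frameworks and Solutions}

\begin{definition}[Framework and Solution]
An \emph{abductive framework} $\langle P,\cA,I\rangle$ consists of a program
$P$, a finite set $\cA$ of objective literals called \emph{abducibles}, and
a program $I$ of rules for the reserved atom $\bot$. The set $\cA$ is closed
under explicit conjugation, and no abducible heads a rule.

A set $B\subseteq\cA$ is \emph{consistent} if it contains no pair $a,-a$.
For such a set, $P_B$ consists of the facts $a\in B$ and the rules
$a\mif\mathbf u$ for $a\in\cA\setminus B$. We call $B$ a \emph{solution} for
a literal $Q$ if $Q$ and $\nt\bot$ belong to
$\mathit{WFS}(P\cup P_B\cup I)$. It is \emph{minimal} if no proper subset is
a solution for $Q$.
\end{definition}

In \cite{APS04} minimality is phrased through the information ordering on
the models of the assumptions, which amounts to inclusion.

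Fix a framework and a literal $Q$. With a new atom $\query$, put
\[
\Pi=P\cup I\cup\{\query\mif\nt\bot,\,Q\},\qquad
M_B=\mathit{WFS}(\Pi\cup P_B).
\]
Interpretations are subsets of $\Lit$, the set of literals over the atoms of
$\Pi$ and $\cA$. As $\query$ occurs in no body, the new rule affects no
other atom. Hence $B$ is a solution for $Q$ exactly when $\query\in M_B$.

\section{Query Evaluation over Dual Programs}

We restate the method of \cite{APS04}, show by examples where completeness
fails, and then give the theorems.

\begin{definition}[Dual Program]
The dual program $D$ consists of $\Pi$ and the following rules, for each
objective literal $O\in\Lit$.
\begin{enumerate}
\item If the rules for $O$ are $r_1,r_2,\ldots$ (at least one, and none a
fact), take new negative \emph{folding literals} $\alpha_i,\beta_i$ for $O$
and add
\[
\nt O\mif\alpha_1,\qquad
\alpha_i\mif\beta_i,\alpha_{i+1},\qquad
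\beta_i\mif\bar L\quad(L\text{ in the body of }r_i).
\]
If $r_i$ is the last rule, $\alpha_{i+1}$ is left out.
\item If $O$ has no rule and is not abducible, add the fact $\nt O$.
\item Add the \emph{coherence axiom} $\nt O\mif -O$.
\end{enumerate}
\end{definition}

The exclusion of abducibles in item 2 is tacit in \cite{APS04}. It is made
in Example~3.4 there, and soundness plainly requires it. That paper also has
coherence axioms for folding literals and optional rules
$\nt O\mif\mathbf f$. The body of each is a positive literal outside $\Lit$
with no rule, and keeping them changes nothing below.

\begin{example}\label{ex:run}
Let $P=\{p\mif p,\nt a\}$, $\cA=\{a,-a\}$, $I=\emptyset$ and $Q=\nt p$. Then
$D$ includes
\[
\nt p\mif\alpha,\qquad\alpha\mif\beta,\qquad
\beta\mif\nt p,\qquad\beta\mif a.
\]
We have $p\in F_J(\{p\})$ for every $J$, so $\emptyset$ is the only minimal
solution. To find it, an evaluation must accept the cycle
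$\nt p,\alpha,\beta$ as true.
\end{example}

\begin{definition}[Trees and Forests]\label{def:forest}
A node is either $\mathit{fail}$ or has the form
$\node{S}{C}{\Delta}{\Gamma}$. Here $S$ is the \emph{head},
$C\subseteq\cA$ is the \emph{context}, and the \emph{delay list} $\Delta$
and \emph{goal list} $\Gamma$ are finite sequences of literals. The first
literal of $\Gamma$ is \emph{selected}. The tree for a \emph{root goal} $S$
has root $\node{S}{\emptyset}{}{S}$, and a forest is a set of such trees.

An \emph{answer} for $S$ is a leaf $\node{S}{C}{\Delta}{}$. It is
\emph{unconditional} if $\Delta$ is empty, and \emph{conditional} otherwise.
\end{definition}

As in \cite{APS04}, a node is identified by its path from the root. An
operation counts as applicable only if it adds a new node.

\subsection{Completion, Support and Co-unfounded Sets}

Operations 1--5 of Definition~\ref{def:ops} below are called \emph{goal
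operations}.

\begin{definition}[Completely Evaluated and Supported Literals]
The \emph{completely evaluated} literals of a forest form the greatest set
of root goals each member $S$ of which satisfies one of the following:
\begin{enumerate}
\item the forest contains $\node{S}{\emptyset}{}{}$;
\item no goal operation applies to a node in the tree for $S$, and every
non-abducible literal selected in that tree is completely evaluated.
\end{enumerate}
Inductively, a positive root goal is \emph{supported} if it is not
completely evaluated, or if it has an answer whose positive delay literals
are all supported.
\end{definition}

Taking the greatest set makes explicit that mutually dependent trees are
completed together.

\begin{definition}[Co-unfounded Set of Answers]\label{def:co}
A non-empty set $\cS$ of conditional answers is \emph{co-unfounded} if
\begin{itemize}
\item[(a)] its heads are completely evaluated negative literals;
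\item[(b)] the union of its contexts is consistent;
\item[(c)] every delay literal of a member is the head of a member;
\item[(d)] the head of every member is a delay literal of a member.
\end{itemize}
\end{definition}

\subsection{Operations and Evaluations}

\begin{definition}[Operations]\label{def:ops}
In operations 1, 3, 4 and 5, $N=\node{S}{C}{\Delta}{L,\Gamma}$ is a non-root
node. In operations 6 and 7, $N=\node{S}{C}{\Delta}{}$.
\begin{enumerate}
\item \textsc{New Subgoal}. If $L$ is not abducible and has no tree, create
its root.
\item \textsc{Program Clause Resolution}. For a rule $S\mif\mathit{Body}$ of
$D$, give the root for $S$ the child $\node{S}{\emptyset}{}{\mathit{Body}}$.
\item \textsc{Answer Clause Resolution}. If $\node{L}{C'}{\Delta'}{}$ is an
answer and $C\cup C'$ is consistent, give $N$ the child
$\node{S}{C\cup C'}{\Delta''}{\Gamma}$. Here $\Delta''$ is $\Delta$ if
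$\Delta'$ is empty, and $\Delta,L$ otherwise.
\item \textsc{Delaying}. Suppose $N$ is a leaf, $L=\nt O$ with $O$ not
abducible, and $L$ has a tree but no answer $\node{L}{\emptyset}{}{}$. Give
$N$ the child $\node{S}{C}{\Delta,L}{\Gamma}$.
\item \textsc{Abduction}. If $L$ is abducible and $C\cup\{L\}$ is
consistent, give $N$ the child $\node{S}{C\cup\{L\}}{\Delta}{\Gamma}$.
\item \textsc{Simplification}. Let $L\in\Delta$. If $\node{L}{C'}{}{}$ is an
answer and $C\cup C'$ is consistent, give $N$ the child
$\node{S}{C\cup C'}{\Delta-L}{}$, unless this is already a descendant. Give
$N$ the child $\mathit{fail}$ if $L$ is completely evaluated and has no
answer with context consistent with $C$, or if $L$ is positive and not
supported.
\item \textsc{Co-unfounded Set Removal}. If $\cS$ is a minimal co-unfounded
set containing $N$, and $C'$ is the union of its contexts, give $N$ the
child $\node{S}{C'}{}{}$.
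\end{enumerate}
\end{definition}

\begin{definition}[Evaluation]
An \emph{evaluation} starts from the root for $\query$. It applies one
operation at each successor ordinal, takes unions at limit ordinals, and
continues while some operation is applicable. A forest to which none is
applicable is \emph{final}.
\end{definition}

We call this method \emph{original} \abd{}. \emph{Corrected} \abd{} differs
from it in three places.
\begin{itemize}
\item[(C1)] \textsc{Delaying} does not require $N$ to be a leaf.
\item[(C2)] A node with empty goal list is an answer as long as it has no
$\mathit{fail}$ child.
\item[(C3)] Condition (d) of Definition~\ref{def:co} is dropped. (``Minimal''
in operation 7 is understood among the sets containing $N$.)
\end{itemize}
Each of the next three examples refutes completeness of original \abd{}.
Each also remains a counterexample if the other two corrections are made.

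\begin{example}[Need for C1]\label{ex:c1}
In Example~\ref{ex:run}, create the nodes
\[
\node{\nt p}{\emptyset}{}{\alpha},\qquad
\node{\alpha}{\emptyset}{}{\beta},\qquad
\node{\beta}{\emptyset}{}{\nt p}.
\]
Derive $\node{\beta}{\{a\}}{}{}$ from $\beta\mif a$, and pass it round the
cycle by three applications of \textsc{Answer Clause Resolution}. None of
the three nodes is now a leaf, so none can ever be delayed. By induction on
the rest of the evaluation, every answer for $\nt p$, $\alpha$ or $\beta$
has $a$ in its context. Hence $\node{\query}{\emptyset}{}{}$ is never
derived.
\end{example}

\begin{example}[Need for C2]\label{ex:c2}
Create the same three nodes, but delay the second, obtaining
$N=\node{\alpha}{\emptyset}{\beta}{}$. Derive $\node{\beta}{\{a\}}{}{}$ and
use it to simplify $N$. From then on $N$ is not a leaf, and so not an
answer.

The first unconditional answer with empty context for $\nt p$, $\alpha$ or
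$\beta$ could only come from operation 7, applied to a set of answers with
empty contexts. By (c), that set would include a conditional answer for
$\alpha$. The only candidate is $N$. So the solution $\emptyset$ is lost
again.
\end{example}

\begin{example}[Need for C3]\label{ex:c3}
Let $P=\{p_i\mif p_{i+1}: i\ge0\}$, $\cA=I=\emptyset$ and $Q=\nt p_0$. All
$p_i$ are false, so $\emptyset$ is a minimal solution. In $D$, the literals
$\nt p_i$ and their folding literals form an infinite chain. A conditional
answer for a literal of the chain has just the next one in its delay list,
and no other negative literal gets a conditional answer. In any non-empty
set of these answers, the earliest head violates (d). Thus operation 7 never
applies, and by induction no literal of the chain gets an unconditional
answer. \emph{No} evaluation finds the solution.
\end{example}

\subsection{Soundness and Completeness}

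The following is Theorem~3.2 of \cite{APS04}, with the correction that the
examples require.

\begin{theorem}\label{thm:main}
Consider any evaluation of a query $Q$ against an abductive framework. In
both original and corrected \abd{}:
\begin{enumerate}
\item the evaluation has a final forest;
\item if $\node{\query}{C}{}{}$ is an answer in that forest, then $C$ is a
solution for $Q$.
\end{enumerate}
In corrected \abd{}, moreover:
\begin{enumerate}
\item[3.] if $B$ is a minimal solution for $Q$, then $\node{\query}{B}{}{}$
is an answer in that forest.
\end{enumerate}
\end{theorem}

The proof is in the Appendix. Its idea is to fix $B$ and describe $M_B$ by
closure conditions on the dual program. Soundness holds because every
operation respects these conditions. For completeness, suppose that some
true root goals lack unconditional answers. Minimality of the model selects
some of them, with one rule each. Following these rules through the forest
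yields a co-unfounded set of answers to which operation 7 still applies.

Example~\ref{ex:c3} rules out part 3 for original \abd{} on infinite
programs. On finite ones, scheduling is enough.

\begin{definition}[Cautious Evaluation]
An evaluation is \emph{cautious} if it obeys the following restrictions
until they permit no further step. After that it may proceed in any way.
\begin{itemize}
\item \textsc{New Subgoal} and \textsc{Delaying} have priority over
\textsc{Answer Clause Resolution}.
\item \textsc{Simplification} is not used.
\item Operation 7 is used only when it leaves the context of $N$ unchanged.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:finite}
If $P$ and $I$ are finite, part 3 of Theorem~\ref{thm:main} holds for every
cautious evaluation in original \abd{}.
\end{theorem}

This proof is also in the Appendix. It is not needed for
Theorem~\ref{thm:main}.

\section{Discussion}

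\subsection{Effect of the Corrections}

Corrections (C1) and (C2) prevent a derivation under larger assumptions from
blocking one under smaller assumptions. Correction (C3) lets operation 7
handle infinite chains as well as cycles. Termination on finite frameworks
is preserved, since there are finitely many node labels and
$2|\Gamma|+|\Delta|$ decreases along each branch after its first step. We
make no claim about the step counts given in \cite{APS04}.

\subsection{Comparisons with Earlier Work}

The closest work is the appendix of \cite{APS04}. We know of no other proof
of the theorem, and of no earlier report of the counterexamples. The later
system \textsc{Tabdual} \cite{SP15} takes the theory of \abd{} as its basis.

Several ingredients of our proof come from \cite{APS04}. Co-unfounded sets
of literals are defined there, as duals of the unfounded sets of
\cite{VRS91}. Equivalence~\eqref{eq:dual} below is the core of Theorem~3.1
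there; we prove it afresh, with abducibles and without counting iterations.
The countability argument for part 1 is also from that paper, which follows
\cite{Sw99}.

Reading positive literals inductively and negative ones coinductively is
familiar from justification theory \cite{DBS15,MBD20}. Arguing from a least
closed set is ordinary fixed point induction, and Lemma~\ref{lem:descent}
does the job that level mappings do in \cite{HW05}.

The simplification comes from applying this induction directly to a forest.
Because $B$ is fixed at the outset, contexts are automatically consistent,
and the case without abducibles needs no separate treatment. Because folding
literals are handled like all other negative literals, infinite programs
need none either. No stage of the model construction is matched with a stage
of the evaluation, and no result about SLG is used.

\appendix
\section{Appendix: Proofs}

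Fix a consistent set $B\subseteq\cA$, and write $M=M_B$. The operators
$T_J$, $F_J$ and $\omega$ refer to $\Pi\cup P_B$.

\subsection{The Model as a Least Closed Set}

A set $U$ of negative literals is \emph{co-unfounded over} a set $X$ if each
member of $U$ has a rule in $D$ with body in $X\cup U$. The union $G(X)$ of
all such sets is again co-unfounded over $X$. Call a set $X$ of literals of
$D$ \emph{closed} if
\begin{itemize}
\item[(W1)] $B\subseteq X$;
\item[(W2)] $X$ contains every positive literal having a rule in $D$ with
body in $X$;
\item[(W3)] $G(X)\subseteq X$.
\end{itemize}
Intersections of closed sets are closed, so there is a least closed set $W$.

\begin{lemma}\label{lem:model}
$W\cap\Lit=M$.
\end{lemma}

\begin{proof}
We first show that, for every $J\subseteq\Lit$ and objective $O\in\Lit$,
\begin{equation}\label{eq:dual}
O\in\gfp F_J\iff\nt O\in G(J).
\end{equation}

($\Rightarrow$) Let $Y=\gfp F_J$. Let $U$ consist of the literals $\nt O$
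for $O\in Y$, together with the folding literals of those $O\in Y$ with
$-O\notin J$. We check that $U$ is co-unfounded over $J$. Let $O\in Y$. If
$-O\in J$, the coherence axiom serves for $\nt O$. Otherwise every rule for
$O$ has a body literal $L$ with $\bar L\in J\cup U$, so $O$ is neither
abducible nor a fact. If $O$ has no rules, $\nt O$ is a fact of $D$. If it
has, each $\beta_i$ has a rule with body in $J\cup U$, while $\nt O$ and
each $\alpha_i$ have rules with bodies in $U$.

($\Leftarrow$) Let $Y=\{O\in\Lit:\nt O\in G(J)\}$. For $O\in Y$, take a rule
for $\nt O$ with body in $J\cup G(J)$. If it is the coherence axiom, then
$-O\in J$. If it is a fact, then $O$ has no rules. Otherwise
$\alpha_1\in G(J)$, because $J$ contains no folding literals, and by
induction on $i$ all $\alpha_i$ and $\beta_i$ lie in $G(J)$. Each rule for
$O$ then has a body literal $L$ with $\bar L\in J\cup G(J)$, that is, with
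$\bar L\in J$ or $L\in Y$. In all cases $O\in F_J(Y)$, so
$Y\subseteq\gfp F_J$.

Now let $J=W\cap\Lit$. By (W1) and (W2), $\lfp T_J\subseteq J$. By (W3) and
\eqref{eq:dual}, the negative part of $\omega(J)$ lies in $J$ too. Thus
$\omega(J)\subseteq J$, which gives $M\subseteq J$.

Conversely, let $X=M\cup G(M)$. Since $M=\omega(M)$, \eqref{eq:dual} gives
$X\cap\Lit=M$, and so $X$ satisfies (W1) and (W2). It satisfies (W3) because
$G(X)\cup G(M)$ is co-unfounded over $M$. Hence $W\subseteq X$ and
$W\cap\Lit\subseteq M$.
\end{proof}

In particular, the rules of $P_B$ show that for an abducible $a$,
\begin{equation}\label{eq:abd}
a\in W\Rightarrow a\in B,\qquad \nt a\in W\Rightarrow -a\in B.
\end{equation}

\begin{lemma}\label{lem:descent}
Let $Z$ be a non-empty subset of $W\setminus B$. There are a non-empty
$U\subseteq Z$ and rules $H\mif\mathit{Body}_H$ of $D$, one for each
$H\in U$, such that $\mathit{Body}_H\subseteq W$ and either
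\begin{itemize}
\item[(i)] $U=\{H\}$ with $H$ positive and
$\mathit{Body}_H\cap Z=\emptyset$; or
\item[(ii)] $U$ consists of negative literals and
$\mathit{Body}_H\cap Z\subseteq U$ for all $H\in U$.
\end{itemize}
In both cases, no positive literal of these bodies is in $Z$.
\end{lemma}

\begin{proof}
The set $X=W\setminus Z$ contains $B$ but is not closed, so it violates (W2)
or (W3). Whatever these conditions require of $X$ already lies in $W$. A
violation of (W2) therefore gives (i), and a violation of (W3) gives (ii)
with $U=G(X)\cap Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

A \emph{$B$-node} or \emph{$B$-answer} is one whose context is a subset of
$B$. A literal is \emph{proved} in a forest if it has an unconditional
$B$-answer there. No operation gives a child to an unconditional answer, so
proved literals stay proved.

\begin{proof}[Proof of part 1]
There are countably many labels, hence countably many finite paths of
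labels. Each step adds a new path, so the evaluation stops at a countable
ordinal.
\end{proof}

\begin{proof}[Proof of part 2]
We show by induction along the evaluation that
\begin{quote}
($*$) for each non-root $B$-node $\node{S}{C}{\Delta}{\Gamma}$, some rule of
$D$ for $S$ has its body in $W\cup\Delta\cup\Gamma$.
\end{quote}
Note that ($*$) places every proved literal in $W$, by (W2) or (W3).

Children of roots satisfy ($*$). Any other non-root $B$-node is made from a
$B$-node, using only $B$-answers, so it suffices to check that literals
leaving $\Delta\cup\Gamma$ are in $W$. In operations 3 and 6 such a literal
is proved. In operation 5 it is in $B$. In operation 7 it is a head of
$\cS$; by ($*$) and conditions (a) and (c), these heads are co-unfounded
over $W$, so they lie in $W$. This establishes ($*$).

All operations keep contexts consistent. Given an answer
$\node{\query}{C}{}{}$, we may therefore take $B=C$. Then $\query\in W$, and
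$\query\in M_C$ by Lemma~\ref{lem:model}.
\end{proof}

For the rest of this subsection we work in corrected \abd{}.

\begin{lemma}\label{lem:walk}
In a forest of an evaluation, let $H$ be completely evaluated and not
proved. Let $H\mif\mathit{Body}$ be a rule of $D$ with
$\mathit{Body}\subseteq W$, and suppose that each completely evaluated
positive literal of $\mathit{Body}$ has a $B$-answer. Then the forest has a
$B$-node $\node{H}{C}{\Delta}{}$ such that every literal of $\Delta$ is in
$\mathit{Body}$, completely evaluated, and not proved.
\end{lemma}

\begin{proof}
As $H$ is not proved, no goal operation applies in its tree, and the
non-abducible literals selected there are completely evaluated. So
$\node{H}{\emptyset}{}{\mathit{Body}}$ is present. We descend from it
through $B$-nodes, removing the selected literal $L$ from the goal list at
each step. The child named in each case must be present, since otherwise a
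goal operation would apply.
\begin{itemize}
\item If $L$ is abducible, then $L\in B$ by \eqref{eq:abd}. Take the
\textsc{Abduction} child.
\item If $L$ is proved, resolve it against an unconditional $B$-answer.
\item If $L$ is positive, not abducible and not proved, resolve it against a
$B$-answer, which exists by hypothesis.
\item If $L=\nt O$ is not proved, then $O$ is not abducible. Otherwise
$-O\in B$ by \eqref{eq:abd}, and the completely evaluated tree for $L$ would
prove $L$ through the coherence axiom. Take the \textsc{Delaying} child,
which exists by (C1).
\end{itemize}
Only the last two cases put $L$ in the delay list.
\end{proof}

Call a node $\node{S}{C}{\Delta}{}$ \emph{good} if $C\subseteq B$ and
$\Delta\subseteq W$. The node given by Lemma~\ref{lem:walk} is good.

\begin{lemma}\label{lem:good}
No good node ever gets a $\mathit{fail}$ child. Hence, by (C2), good nodes
are answers.
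\end{lemma}

\begin{proof}
Suppose otherwise, and consider the forest just before the first such
failure. All its good nodes are answers. Let $Z$ be the set of completely
evaluated literals in $W$ that have no good answer, or are positive and not
supported. The failure is caused by a delay literal $L\in W$. Any two
subsets of $B$ are consistent with each other, so the conditions of
operation 6 force $L\in Z$.

Apply Lemma~\ref{lem:descent} to $Z$, which contains no abducibles since
these have no trees, and pick $H\in U$. As $H\in Z$, it is not proved. The
positive literals of $\mathit{Body}_H$ are in $W\setminus Z$, so those that
are completely evaluated have good answers and are supported.
Lemma~\ref{lem:walk} now gives $H$ a good answer whose positive delay
literals are supported. This contradicts $H\in Z$.
\end{proof}

\begin{proof}[Proof of part 3]
In the final forest all root goals are completely evaluated. Let $Z$ be the
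set of root goals that are in $W$ but not proved. We claim that $Z$ is
empty.

If not, apply Lemma~\ref{lem:descent}. The positive literals of the chosen
bodies are in $W\setminus Z$, so those that have trees are proved.
Lemmas~\ref{lem:walk} and~\ref{lem:good} therefore give, for each $H\in U$,
a $B$-answer
\[
N_H=\node{H}{C_H}{\Delta_H}{}\qquad\text{with}\qquad
\Delta_H\subseteq\mathit{Body}_H\cap Z.
\]
Since $H$ is not proved, $\Delta_H$ is not empty. So case (ii) holds: $U$
consists of negative literals, and $\Delta_H\subseteq U$.

Fix $H_0\in U$, and let $\cS$ consist of the $N_H$ with $H$ reachable from
$H_0$ in zero or more steps through the lists $\Delta_H$. This set satisfies
(a), (b) and (c), so it is co-unfounded by (C3). It has one answer per head,
so it is minimal among such sets containing $N_{H_0}$. The forest is final,
so it already contains the result of operation 7 on $N_{H_0}$. That result
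proves $H_0$, a contradiction. The claim follows.

Now let $B$ be a minimal solution for $Q$. The root goal $\query$ is in
$M\subseteq W$, so there is an answer $\node{\query}{C}{}{}$ with
$C\subseteq B$. By part 2, $C$ is a solution for $Q$, and hence $C=B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

\begin{proof}
Let $\cF$ be the forest at the end of the restricted phase. No goal
operation applies to $\cF$, so all its root goals are completely evaluated.
Two observations replace (C1) and (C2).

First, let a non-root node of $\cF$ select an unproved literal $\nt O$, with
$O$ not abducible. The node is not a leaf, or \textsc{Delaying} would apply.
By the priority rule, its first child came from \textsc{Delaying}. So
Lemma~\ref{lem:walk} holds in $\cF$.

Second, a $B$-node of $\cF$ with empty goal list and unproved head is a
leaf, and so an answer. Indeed, its only possible child is an unconditional
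answer with the same context. This takes the place of Lemma~\ref{lem:good}.

Suppose that some root goal in $W$ is not proved in $\cF$. As in the proof
of part 3, we obtain a non-empty set $U$ of unproved negative literals and
$B$-answers $\node{H}{C_H}{\Delta_H}{}$ with
$\emptyset\ne\Delta_H\subseteq U$. Here $U$ is finite.

In the descent of Lemma~\ref{lem:walk} for $H$, we may resolve each
$L\in\Delta_H$ against a conditional $B$-answer for $L$ instead of delaying
it. This leaves $\Delta_H$ unchanged and adds the context of that answer.
Doing so repeatedly for all $H\in U$, we obtain $B$-answers
$N'_H=\node{H}{C'_H}{\Delta_H}{}$, where $C'_H$ is the union of the $C_L$
over all $L$ reachable from $H$ in zero or more steps.

Choose a minimal non-empty $U'\subseteq U$ such that $\Delta_H\subseteq U'$
for all $H\in U'$. By minimality, each member of $U'$ is reachable from each
member in one or more steps. So the answers $N'_H$ for $H\in U'$ have a
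common context and satisfy (a)--(d), and no proper subset of them is
co-unfounded. Operation 7 thus applies without changing a context, which
contradicts the choice of $\cF$.

Every root goal of $\cF$ in $W$ is therefore proved, and stays proved. The
last paragraph of the proof of part 3 completes the argument.
\end{proof}

\end{document}
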